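# Floor Field Approach to Pedestrian Counterflow – An Exact Solution

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a two-dimensional floor field cellular automaton for two opposing streams of pedestrians and determine its stationary state exactly. The automaton has hard-core exclusion, local rules, parallel update and a trace with a general decay law. We prove that it has a sharp transition to lanes. The number of lanes in a long corridor stays bounded as the width grows if and only if crossing an opposing trail is less favoured than crossing a trail of one's own direction. No preference for one side is needed. We also obtain the effective interaction mediated by the trace, the fundamental diagram for every width, and a necessary and sufficient condition for the crowd to condense into herds.

## 1 Introduction

Crowd models are usually judged by the collective patterns that their rules produce, and the standard test is lane formation in counterflow. The floor field model of Schadschneider and coworkers [1,2] passes this test with local rules. Pedestrians write a trace into the floor and react to the traces next to them.

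Two claims are central to [1]. The trace produces self-organization, and it replaces a long-ranged interaction. The evidence for both comes from simulations and approximations. Simulations, however, cannot easily distinguish a stationary phase from a long transient. This matters here, because the simulated lanes can be metastable and end in gridlock, which becomes more likely in longer corridors [2,3].

We give a floor field automaton for which both claims are theorems:

- its stationary distribution is explicit for every corridor size (Theorem 1);
- it has a lane transition at an exactly known threshold, at every density (Theorem 2);
- its effective interaction and fundamental diagram are explicit, and its flow is positive at every density below close packing (Section 7 and Theorem 3).

The rules for lateral motion differ from those of [1]. Section 3 explains the changes.

## 2 Other Modelling Approaches

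The closest quantitative work is the numerical study of Nowak and Schadschneider [3]. They distinguish free flow, disorder, lanes and gridlock in the floor field model, and they reduce gridlock with a non-local anticipation field.

Analytical work on lanes has used other settings. Burger et al. [4] study continuum equations derived formally from a side-stepping rule. Bacik, Bacik and Rogers [5] give a kinetic theory for low densities. Ohta [6] constructs particular laned and blocked steady states of a zero-temperature lattice gas and estimates its phase diagram by a mean-field argument.

In single file, the floor field model is closely related to the ant-trail and bus route models [7,8]. These are usually approximated by a zero-range process, with the age of a trace estimated from the gap and the mean speed [9]. A single-lane variant is exactly solvable when its rates satisfy special constraints [10]. Exact first-passage laws are known for walkers interacting through a permanent trail [11], and memory can also be introduced through internal clocks [12,13].

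Several known ideas enter our construction. Coloured loops that reconnect at crossings appear in Tóth's representation of the Heisenberg ferromagnet [14]. Our colours obey six-vertex statistics, and the lane threshold coincides with the ferroelectric boundary of that model [15], where it becomes a diffusion process [16]. The calculation for a single trail is related to the Markov invariant laws of Casse and Marckert [17]. The thermodynamic limit follows the standard treatment of zero-range condensation [18].

What is new is a local dynamics of pedestrians and decaying traces that joins these structures. To our knowledge, no earlier two-dimensional model with exclusion and a dynamic floor field has an exact stationary state or a proved lane transition.

## 3 Basic Principles of the Model

From [1] we keep the cells, hard-core exclusion, parallel update and a decaying trace that changes the transition probabilities. We make three further choices.

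First, the trace saturates. A pedestrian who leaves a cell resets its field to the maximal value. This is a special case of the deposition rule in Eq. (9) of [2]. The field is then a function of the age of the last footprint.

Second, footprints have a direction and join into unbroken trails. Pedestrians walk along trails, and neighbouring trails of the same species can reconnect. Two pedestrians therefore never compete for a cell or meet head-on.

Third, the trace is not spread by linear diffusion. It moves sideways when a pedestrian steps aside and takes a short piece of trail along. In this way opposing trails can become interwoven, and they can separate again. Whether they end up interwoven or sorted into lanes is decided by the dynamics.

## 4 Definition of the Model and its Dynamics

### 4.1 Cells and Trails

The corridor consists of the cells $(x,y)$ with $x\in\mathbb Z_L$ and $1\le y\le W$, where $L\ge4$ is even. For $1\le y<W$, the block $\{x,x+1\}\times\{y,y+1\}$ is called a *junction* if $x+y$ is even and a *plaquette* if $x+y$ is odd. There are $I=L(W-1)/2$ junctions. Those with the same $x$ form a *layer*.

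A junction has two settings. If it is *parallel*, it links its cells horizontally. If it is *crossed*, it links them diagonally. At the walls, horizontal neighbours that share no junction are permanently linked.

Every cell then has one link to the left and one to the right, so the links form closed *trails*. A trail that winds $k\ge1$ times around the corridor has $kL$ cells. Switching a junction merges two trails if its links belong to different trails, and otherwise splits one trail in two.

Each trail has a colour $+$ or $-$, which its cells inherit as $c(x,y)=\pm1$. Trails of colour $+$ are walked to the right, and those of colour $-$ to the left. Every column contains the same number $K^\pm$ of cells of each colour.

A junction is *pure* if its two links have the same colour and *mixed* otherwise. The settings and colours together form a *pattern*, with weight

$$m=\mu^{\#\text{crossed pure junctions}}\;\nu^{\#\text{crossed mixed junctions}} . \tag{1}$$

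The parameters $\mu,\nu>0$ take the place of the matrix of preference. They measure the readiness to cross a trail of one's own direction and of the opposite direction.

### 4.2 Floor Field

A cell holds either one pedestrian of its colour, written $\bullet$, or a footprint of age $s\in\{0,1,2,\dots\}$. For exponential decay the dynamic floor field is $D=(1-\delta)^s$. There are $N^\pm$ pedestrians and $H^\pm=K^\pm L-N^\pm$ empty cells of each colour.

A pedestrian enters a cell of age $s$ with probability $p(s)$. This function combines the decay law with the response to the field. We assume only

$$0<p(s)<1,\qquad p(s)\to q\in(0,1)\quad\text{as }s\to\infty . \tag{2}$$

Define

$$F(s)=\prod_{0\le r<s}\bigl(1-p(r)\bigr)=\Pr(T>s).$$

The random variable $T\ge1$ is the time that a waiting pedestrian needs to enter a cell which has just been vacated. A link, read in the walking direction, carries a factor that depends on the contents of its two cells:

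$$f(\bullet,\bullet)=f(s,\bullet)=1,\qquad f(\bullet,s)=F(s),\qquad f(s,s')=\mathbf 1[s>s'] . \tag{3}$$

A state is *admissible* if all these factors are positive. This means that footprints become fresher towards the pedestrian ahead. In particular, every trail contains a pedestrian.

The *gap* of pedestrian $j$ is the string of empty cells between $j$ and the next pedestrian ahead on the trail. Since its ages decrease strictly, the gap is described by the set $A_j$ of these ages. We use the conventions $\max\emptyset=-1$, $F(-1)=1$ and $p(-1)=0$.

### 4.3 Summary of the Update Rules

A timestep has four stages, each carried out in parallel.

1. **Choice of direction.** Each pure junction is set afresh. Let $f_\parallel$ and $f_\times$ be the products of its two link factors in the two settings. It becomes crossed with probability $\mu f_\times/(f_\parallel+\mu f_\times)$. Since $F$ decreases, pedestrians favour fresher traces where both settings are allowed.

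2. **Side steps.** Each plaquette is marked independently with probability $1/9$. A marked plaquette is *active* if no other marked plaquette adjoins one of its neighbouring junctions. It is *eligible* if
   - each of its two rows is a link, and the rows have opposite colours;
   - it contains a pedestrian, but neither of its columns contains two.

   In each active, eligible plaquette, we propose to exchange the two rows, with their colours and contents, and to switch the junctions on the left and right. The proposal is accepted with probability $\min(1,\nu^{\Delta})$, where $\Delta\in\{-2,0,2\}$ is the change in the number of crossings.

3. **Forward steps.** A pedestrian whose next cell is empty and has age $s$ enters it with probability $p(s)$.

4. **Deposition and decay.** Cells vacated in stage 3 get age $0$. The age of every other empty cell increases by one.

The cost of a timestep is proportional to the number of cells. The numbers $K^\pm$ and $N^\pm$ are conserved, and neither species prefers a side. For $W=1$ only stages 3 and 4 remain, giving the single-file floor field model with a saturating trace and no diffusion.

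## 5 Stationary State

### 5.1 Exact Distribution

Call an admissible state *regular* if each trail that winds $k$ times contains at least $k$ pedestrians and at least $k$ empty cells. For example, take straight rows of alternating colours, each with a pedestrian and an empty cell, and let each age be the distance to the pedestrian ahead.

**Theorem 1.** *Fix $K^\pm$ and $N^\pm$. All regular states lie in one closed communicating class $\mathcal C$. From any of them, the distribution converges to $\Pi/\Pi(\mathcal C)$ on $\mathcal C$, where*

$$\Pi=m\prod_{\text{links}}f=m\prod_{j}F(\max A_j). \tag{4}$$

*Proof of invariance.* All stages preserve admissibility. By (2), $F$ decays exponentially, so $\Pi$ has finite total mass.

For fixed colours and contents, $\Pi$ factorizes over the junctions. Stage 1 samples the settings from their conditional distribution and therefore preserves $\Pi$.

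A side step leaves the sequence of contents along every trail unchanged. The junctions above and below the plaquette are parallel and contribute the factor 1, while the two switched junctions are mixed. Hence $\Pi$ changes by the factor $\nu^\Delta$. The move is its own inverse and preserves eligibility, so it satisfies detailed balance. Active plaquettes are chosen independently of the state and involve disjoint cells and junctions. Thus stage 2 preserves $\Pi$.

Stages 3 and 4 are irreversible. Fix the pattern and an admissible final state with gaps $A_j'$. The cells of age 0 are exactly those just vacated, and each is followed by a pedestrian. The final state therefore determines who has moved. Put

$$C_j=\{s-1: s\in A'_j,\ s\ge1\},\qquad r_j=\max C_j .$$

If $j$ did not move, its old gap was $C_j$. The old weight times the probability of staying is

$$F(r_j)\bigl(1-p(r_j)\bigr)=F(r_j+1).$$

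If $j$ moved, its old gap was $C_j\cup\{s\}$ with an arbitrary $s>r_j$. The corresponding sum is

$$\sum_{s>r_j}F(s)p(s)=\sum_{s>r_j}\bigl(F(s)-F(s+1)\bigr)=F(r_j+1).$$

In both cases the result equals $F(\max A_j')$. This includes $C_j=\emptyset$, because $F(-1)=F(0)=1$. The sums for different pedestrians are independent, so their product reproduces (4).

*Proof of convergence.* A finite invariant measure is positive on every admissible state, so all these states are recurrent. Two states that lead to a common state therefore communicate.

Each of the following timesteps has positive probability, with nothing else happening except ageing: an idle step, one forward step into an empty cell, one eligible side step, and the switching of one pure junction whose two entry cells are occupied. We combine them in three steps.

(i) *Contents.* Forward steps can bring the pedestrians of each trail to any prescribed positions on it. After that, wait for any number of timesteps. Then perform a fixed sequence of forward steps that vacates every cell of every trail that is not full. The final state depends only on this last sequence. Hence states with the same pattern and the same number of pedestrians on each trail communicate. The arbitrary waiting time gives aperiodicity.

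(ii) *Settings.* In a regular state, any pure junction can be switched without losing regularity. For a merger, it suffices to occupy the two entry cells first. Now suppose that a trail with $n$ pedestrians is to split into trails of windings $k_1$ and $k_2$. By regularity we can write $n=n_1+n_2$ with $k_i\le n_i\le k_i(L-1)$. Place $n_i$ pedestrians on the $i$th piece, including its entry cell, and then switch.

(iii) *Colours.* Let $h(x,y)=\sum_{y'\le y}c(x,y')$ for $0\le y\le W$. Then

$$h(x,y)\le h_*(y)=\min(y,\,2K^+-y).$$

Equality holds everywhere only for the *sorted* colouring, in which the lowest $K^+$ rows are $+$.

For any other colouring, choose a point with minimal $h$ among those where $h<h_*$. It has $0<y<W$, and $h(x,y\pm1)=h(x,y)+1$. Indeed, a lower neighbour would satisfy $h=h_*$ by minimality, which would force $h_*(y)\le h(x,y)$.

The cells $(x,y)$ and $(x,y+1)$ lie in a plaquette. No link passes between its two rows, so its other column has the same height at $y$, and the same argument applies there. The lower row of this plaquette is thus $-$ and its upper row is $+$.

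The junctions above and below it are already parallel if they are mixed, and can be made parallel by (ii) if they are pure. By (i) and regularity we can make the plaquette eligible. The side step then increases $\sum h$ and preserves regularity. Repeating this sorts the colouring.

Finally, we use (ii) to reach a fixed setting with one trail per species. Such a setting exists. As long as a species has several trails, two of them occupy adjacent cells of column 1, and switching the junction shared by these cells merges them. By (i), all regular states now lead to a common state. The convergence theorem for irreducible, aperiodic, positive recurrent chains completes the proof. ∎

### 5.2 Separation of Patterns and Gaps

From now on, $\mathbb P$ is the stationary distribution of Theorem 1. For each species let

$$Z=\sum_{|A_1|+\dots+|A_N|=H}\ \prod_{j=1}^NF(\max A_j),$$

with $Z=1$ for an absent species. Let $P_{\rm gap}$ be the probability distribution given by the terms of this sum, and let $P_{\rm pat}$ be the distribution on all patterns proportional to $m$. Call a pattern *simple* if it has one trail per species.

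**Lemma.** *For any set $E$ of patterns,*

$$\mathbb P(E)\le (LW)^W\,\frac{\sum_{E}m}{\sum_{\rm simple}m}. \tag{5}$$

*Let $E'$ be an event that concerns the gaps of one species and does not depend on their order. For $L>W^2$ there is a constant $C=C(W,\mu,\nu)$ such that*

$$\mathbb P(E)\le CL^WP_{\rm pat}(E),\qquad \mathbb P(E')\le CL^WP_{\rm gap}(E'). \tag{6}$$

*Proof.* A pattern has at most $W$ trails. Its contents are determined by the position of one pedestrian on each trail and by the list of all gaps, read trail after trail. The trail lengths determine where the list is cut. The total weight of the contents is therefore at most $(LW)^WZ^+Z^-$. Restricting to $E'$ multiplies this bound by $P_{\rm gap}(E')$.

For a simple pattern, every list of gaps gives a regular state, so the contents in $\mathcal C$ have weight at least $Z^+Z^-$. This proves (5). It also proves (6), provided that simple patterns carry a fraction of $\sum m$ bounded below uniformly in $L$.

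To see this, fix a window of $W^2$ layers. Any permutation of the rows is a product of at most $W(W-1)/2$ adjacent transpositions, and each of these can be made within two layers. The window can therefore realize any permutation.

Given a pattern, reset the window so that it joins the $+$ strands outside it into one trail and the $-$ strands into another, and colour it accordingly. This changes $m$ by a bounded factor, and each resulting simple pattern arises from a bounded number of patterns. Both bounds depend only on $W,\mu,\nu$. ∎

An event that is exponentially unlikely in $L$ for the pattern alone, or for the gaps alone, is thus exponentially unlikely in the automaton.

## 6 Lane Formation

A *lane boundary* is a pair of vertically adjacent cells of different colours. Let $B$ be the number of lane boundaries divided by $L$. Then $B+1$ is the mean number of lanes in a cross-section.

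Each lane boundary lies in exactly one junction, and each mixed junction contains two of them. Hence $B=2X/L$, where $X$ is the number of mixed junctions. Put

$$\theta=\frac{1+\nu}{1+\mu}.$$

**Theorem 2.** *Let $K^+,K^-\ge1$ and $\varepsilon>0$. The following holds for every response (2) and all $K^\pm\le N^\pm\le K^\pm(L-1)$.*

*(a) If $\nu<\mu$, then for all $L$ and $W$,*

$$\mathbb P(B\ge B_0+\varepsilon)\le\Bigl(\frac{2LW}{\kappa}\Bigr)^{W}\theta^{\,\varepsilon L/2},
\qquad B_0=\frac{\ln(1+\mu)}{\ln(1/\theta)},\qquad \kappa=\frac{\min(1,\mu)}{1+\mu}. \tag{7}$$

*(b) If $\nu\ge\mu$, then $\mathbb P\bigl(B\le 2K^+K^-/W-\varepsilon\bigr)\to0$ exponentially as $L\to\infty$ with $K^\pm$ fixed.*

For balanced counterflow, a long corridor thus has asymptotically at least $W/2$ lanes if $\nu\ge\mu$. If $\nu<\mu$, it has at most $B_0+1$ lanes, however wide it is.

*Proof.* A colouring determines the settings of its mixed junctions and leaves those of its pure junctions free. Its total pattern weight is therefore $(1+\mu)^{I-X}\nu^{n}$, where $n$ is the number of crossed mixed junctions.

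Consider the following Markov chain in the variable $x$, with law $Q$. Column 0 is uniform among the $\binom W{K^+}$ arrangements of colours. Each junction that receives two different colours exchanges them with probability $\nu/(1+\nu)$. Call a path of the chain *closed* if column $L$ equals column 0. The weight of a colouring can then be written as

$$(1+\mu)^I\binom W{K^+}\,\theta^X\,Q(\text{colouring}). \tag{8}$$

(a) Here $\theta<1$ and $\theta^{B_0}=(1+\mu)^{-1}$. By (8),

$$\sum_{B\ge B_0+\varepsilon}m\le 2^W(1+\mu)^{I-L/2}\,\theta^{\varepsilon L/2}.$$

The sorted colouring has $L/2$ mixed junctions, all parallel, so its total weight is $(1+\mu)^{I-L/2}$. Fix any settings outside the two layers next to column 1. The merging argument at the end of Section 5.1 gives a setting of these two layers that makes the pattern simple. They contain fewer than $W$ junctions, and each setting of a pure junction has relative weight at least $\kappa$. Hence

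$$\sum_{\rm simple}m\ge\kappa^W(1+\mu)^{I-L/2}.$$

Inserting both bounds into (5) gives (7).

(b) Each layer preserves the uniform distribution on arrangements. The chain formed by two layers is irreducible and aperiodic, since it can perform any single adjacent transposition or do nothing. Consequently $Q(\text{closed})\to\binom W{K^+}^{-1}$.

Under $Q$, each junction is mixed with probability $2K^+K^-/(W(W-1))$, so $B$ has mean $2K^+K^-/W$. Let $E$ be the event in (b). Time averages of a finite irreducible Markov chain deviate from their mean with exponentially small probability [19, Section 3.1]. Thus $Q(E)$ is exponentially small.

Since $\theta\ge1$, the factor $\theta^X$ is no larger on $E$ than on its complement. By (8), for large $L$,

$$P_{\rm pat}(E)\le\frac{Q(E)}{Q(\text{closed})-Q(E)}.$$

The claim follows from (6). ∎

The lanes of part (a) also extend along the corridor. The colour of a row changes only at crossed mixed junctions, so at most a fraction $B/W$ of horizontal neighbours differ in colour. Since pedestrians stand on cells of their own colour, the pedestrians themselves are segregated.

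Every column has at least one boundary, so the fraction of columns with more than two lanes is at most $B-1$. For example, $\mu=1$ and $\nu=0.1$ give $B_0<1.16$. In a long corridor of any width, at least 84% of the cross-sections then consist of exactly two lanes.

## 7 Interaction and Flow

### 7.1 Effective Interaction

The floor field can be summed out of (4). Since $F(\max A)$ is the probability that $A\subset\{0,\dots,T-1\}$, a gap of length $g$ has total weight

$$w(g)=\sum_{|A|=g}F(\max A)=\mathbb E\binom Tg . \tag{9}$$

By step (i) above, membership in $\mathcal C$ does not depend on the ages. The pattern and the positions therefore have stationary weight $m\prod_jw(g_j)$. The local memory is exactly equivalent, in the stationary state, to the potential $V(g)=-\ln w(g)$ between successive pedestrians on a trail.

For exponential decay, put $\lambda=1-\delta$ and suppose that $p(s)=q+a\lambda^s+O(\lambda^{2s})$ with $a>0$. Expanding the tail of the product for $F$ gives

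$$F(s)=\text{const}\cdot(1-q)^s\Bigl[1+\frac{a\lambda^s}{(1-q)\delta}+O(\lambda^{2s})\Bigr].$$

For $g\ge1$ we have $w(g)=\sum_s\binom s{g-1}F(s)$. Using $\sum_s\binom s{g-1}u^s=u^{g-1}/(1-u)^g$, we obtain, as $g\to\infty$,

$$V(g)=\text{const}-g\ln\frac{1-q}{q}-\frac{a+o(1)}{(1-q)\,\delta\,(1-\delta)}\,e^{-g/\xi},
\qquad \frac1\xi=\ln\Bigl(1+\frac{\delta}{q(1-\delta)}\Bigr). \tag{10}$$

The linear term has no effect, because $\sum_j g_j$ is fixed. What remains is an exponentially decaying attraction, as stated in [1], now with its exact amplitude and range.

### 7.2 Fundamental Diagram

We consider one species and drop its superscript. Its density is $N/(KL)$, and its mean speed is the stationary probability of a forward step. For $0<v<q$ define

$$\Phi(v)=\mathbb E(1-v)^{-T},\qquad \tau(v)=\frac{\mathbb E\,[T(1-v)^{-T}]}{\Phi(v)} .$$

Both are finite by (2). The function $v\tau(v)$ is continuous and increases strictly from 0 to a limit $g_c\le\infty$ as $v\uparrow q$. Put $\rho_c=1/(1+g_c)$.

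**Theorem 3.** *Fix $K^\pm$, $\mu$ and $\nu$. Let $L\to\infty$ with $N/(KL)\to\rho\in(0,1)$.*

*(a) If $\rho>\rho_c$, the mean speed converges to the unique $v\in(0,q)$ satisfying the first equation below, and the flow per row $J=\rho v$ satisfies the second:*

$$\frac1\rho=1+v\,\tau(v),\qquad \frac1J=\frac1v+\tau(v). \tag{11}$$

*(b) If $\rho\le\rho_c$, the mean speed converges to $v=q$. The fraction of the species' cells that lie in gaps longer than $G$ tends to $1-\rho/\rho_c$, as first $L\to\infty$ and then $G\to\infty$.*

*(c) In both cases, the fraction of gaps of length $g$ converges in probability to $w(g)z^g/\Phi(v)$, where $z=v/(1-v)$.*

*(d) One has $\rho_c>0$ if and only if $\mathbb E[T(1-q)^{-T}]<\infty$.*

*Proof.* We begin with (d). If $\Phi(q)<\infty$, it follows by monotone convergence. If $\Phi(q)=\infty$, the distribution proportional to $\Pr(T=t)(1-v)^{-t}$ leaves every finite set as $v\uparrow q$, so $g_c=\infty$.

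Now choose $v$ as in (a) or (b), and define a distribution on single gaps by

$$P_v(A)=F(\max A)\,z^{|A|}/\Phi(v).$$

It can be sampled in two steps. Draw $t$ with probability $\Pr(T=t)(1-v)^{-t}/\Phi(v)$, and then include each of $0,\dots,t-1$ in $A$ independently with probability $v$. The mean of $|A|$ is therefore $v\tau(v)$.

Moreover, $F(\max A)\,p(\max A)=\Pr(T=\max A+1)$. The mean of $p(\max A)$ is thus the probability that $t-1\in A$, which is $v$.

The distribution $P_{\rm gap}$ is that of $N$ independent gaps with law $P_v$, conditioned to have total length $H$. We show that this condition has probability $e^{-o(N)}$.

Keep only the term $t=\lceil g/q\rceil$ in (9). By (2), $\Pr(T=t)=(1-q)^te^{o(t)}$, and Stirling's formula gives

$$w(g)\Bigl(\frac q{1-q}\Bigr)^g\ge e^{-o(g)}\binom tg q^g(1-q)^{t-g}\ge e^{-o(g)}. \tag{12}$$

Fix a small $\varepsilon>0$. With probability tending to one, the first $\lfloor(1-\varepsilon)N\rfloor$ gaps have total length $(1-\varepsilon)v\tau(v)N+o(N)$, which is less than $H$. Let one further gap supply the missing length, and let the others be empty.

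The empty gaps have probability $e^{-O(\varepsilon N)}$. In case (a), the missing length is $O(\varepsilon N)$, and by (12) it has probability at least $e^{-O(\varepsilon N)}$. In case (b), it is $O(N)$, but $z=q/(1-q)$, so (12) gives probability at least $e^{-o(N)}$. Since $\varepsilon$ is arbitrary, the condition has probability $e^{-o(N)}$.

For independent gaps, Hoeffding's inequality shows that the average of any bounded function deviates from its mean with exponentially small probability. This remains true after the conditioning and, by (6), under $\mathbb P$.

Stages 1 and 2 preserve $\mathbb P$, so the function $p(\max A)$ gives the mean speed. The function $\mathbf 1[|A|=g]$ gives (c). In case (b), the gaps of length at most $G$ cover a fraction of the species' cells that converges to $\rho\sum_{g\le G}gP_q(|A|=g)$. As $G\to\infty$, this tends to $\rho g_c$. The longer gaps cover the remaining empty cells, a fraction $1-\rho-\rho g_c=1-\rho/\rho_c$. ∎

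The speed is positive for every $\rho<1$. For constant $p$ we have $\tau(v)=(1-v)/(p-v)$, and (11) reduces to the known relation $J(1-J)=p\rho(1-\rho)$ for the exclusion process with parallel update [20].

Suppose that $p(s)-q-b/(s+1)$ is absolutely summable. Then $F(s)\sim\text{const}\cdot(1-q)^ss^{-b/(1-q)}$, and (d) becomes

$$\rho_c>0\iff b>2(1-q). \tag{13}$$

Above this threshold, a dilute crowd gathers into herds of density $\rho_c$ and leaves the rest of its floor empty.

## 8 Conclusions

We have shown that a local automaton with a floor field can form lanes as a stationary phase. The transition occurs exactly at $\nu=\mu$, at every density. The two parts of the trace have separate effects. Its colour and direction produce the lanes, while its age produces the interaction (9) and the fundamental diagram (11).

These results concern the rules of Section 4. They do not solve the automaton of [1] with additive deposition and linear diffusion. Our trails stay unbroken, so head-on encounters are excluded by construction, and the initial state fixes the share $K^\pm/W$ of the floor used by each species. We have neither bounded the relaxation time nor compared the model with experiments. Rules that allow trails to break and re-form, and corridors with doors, are natural next problems.
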